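\documentclass[11pt, notitlepage]{article}
\usepackage{amssymb,amsmath,amsthm,esint,a4wide}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Tail}{\mathrm{Tail}}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{\sc A short proof of the Harnack inequality for mixed local and nonlocal quasilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Harnack and weak Harnack inequalities of Garain and Kinnunen for the sum of a local and a nonlocal $p$-Laplace operator. Small positive and negative powers of a supersolution are linked by one application of a Poincar\'e inequality weighted with the distance to the boundary. This replaces the logarithmic estimate together with the John--Nirenberg, Bombieri--Giusti or Krylov--Safonov lemma. The nonlocal energy estimate is obtained by integrating the local one over an interval, and it already contains the tail estimate. Local boundedness, H\"older continuity and semicontinuity are recovered as well.

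\medskip
\noindent Keywords: mixed local and nonlocal $p$-Laplace equation, Harnack inequality, weak Harnack inequality, Moser iteration, improved Poincar\'e inequality.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35B45, 35B65, 35D30, 35J92, 35R11.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain, $1<p<\infty$ and $0<s<1$. This article concerns the equation
\begin{equation}\label{eq}
-\operatorname{div}(|\nabla u|^{p-2}\nabla u)+\mathrm{P.V.}\int_{\R^n}J(u(x)-u(y))K(x,y)\,dy=0\quad\text{in }\Omega,
\end{equation}
where $J(t)=|t|^{p-2}t$ and the measurable symmetric kernel $K$ satisfies, for some $\Lambda\ge1$,
\begin{equation}\label{kernel}
\Lambda^{-1}\le K(x,y)|x-y|^{n+ps}\le\Lambda .
\end{equation}
The model case is $-\Delta_pu+(-\Delta_p)^su=0$.

We first recall the earlier work. For local equations, the Harnack inequality goes back to Moser \cite{Mo}; see Trudinger \cite{Tr} for quasilinear equations. The delicate point of Moser's method is the passage from negative to positive powers of a supersolution $v$. It is usually made by estimating $\log v$ and then using the lemma of John--Nirenberg \cite{JN}, the lemma of Bombieri--Giusti \cite{BG}, or an additional iteration on powers of $\log v$ \cite[Chapter 4]{HL}. For the fractional $p$-Laplacian, Di Castro--Kuusi--Palatucci \cite{DKP1,DKP2} proved Harnack and H\"older estimates in which a tail accounts for the values far from the ball.

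For mixed equations with $p=2$, globally nonnegative solutions were treated with probabilistic tools by Foondun \cite{Fo} and Chen--Kim--Song--Vondra\v{c}ek \cite{CKSV}. Garain--Kinnunen \cite{GK} obtained the Harnack inequality for \eqref{eq} for all $p$ and for solutions that may change sign. Their proof uses a logarithmic estimate, expansion of positivity, the Krylov--Safonov covering lemma, a separate tail estimate and an absorption lemma, and it takes its nonlocal computations from \cite{DKP1,DKP2}. Extensions to equations with potentials and with weights are due to Biswas--Das \cite{BD} and Biswas--Garain \cite{BiG}.

The simplest proofs known to us, and the closest to ours, are those of Garain \cite{Ga}, who assumes $p<n$ and allows a right-hand side. There, expansion of positivity and the covering lemma are replaced by the John--Nirenberg or the Bombieri--Giusti lemma. The logarithmic estimate, the separate tail estimate and the absorption lemma remain, and two algebraic inequalities for the nonlocal term are quoted from other papers.

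We prove all the main results of \cite{GK} without these tools. Apart from basic calculus in Sobolev spaces, only the Sobolev inequality is quoted.
\begin{itemize}
\item The weak Harnack inequality (Theorem \ref{weak}; \cite[Theorem 8.4]{GK}). The main step is Lemma \ref{cross}. With the distance to the boundary of a ball as cutoff function, the energy estimate and a weighted Poincar\'e inequality show that $v^{\varepsilon}$ and $v^{-\varepsilon}$ differ from their means by a relative error $O(\varepsilon)$ in $L^1$. Since their product is $1$, the product of the means is bounded. The constant in Theorem \ref{weak} depends on the exponent $l$. This dependence is not displayed in \cite{GK}, but it cannot be removed (Remark \ref{sharp}).
\item The Harnack inequality (Theorem \ref{harnack}; \cite[Theorem 8.3]{GK}). Our weak Harnack inequality also bounds the tail of $u_+$, so it only has to be inserted into the local boundedness estimate.
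\item Local boundedness, H\"older continuity and semicontinuity (Theorems \ref{bdd}, \ref{holder} and \ref{semi}; \cite[Theorems 4.2, 5.1, 9.2 and Corollary 9.3]{GK}).
\end{itemize}
The equation is tested only once, in Lemma \ref{energy}. The pointwise inequality for the nonlocal term is obtained there by applying the pointwise inequality for the local term to affine functions on $[0,1]$.

Several ingredients are borrowed. Lemma \ref{moser} is Moser's iteration. Lemma \ref{poincare} is an elementary case of the improved Poincar\'e inequality of Boas--Straube \cite{BS} and Hurri-Syrj\"anen \cite{Hu}. Bounding the tail of $u_+$ by means of the equation is an idea of \cite{DKP1}, and keeping a term of good sign in a nonlocal energy estimate is central in Cozzi \cite{Co}. Kassmann--Weidner \cite{KW} put the tail on the left of a weak Harnack inequality in order to reach the full inequality, for linear nonlocal parabolic equations. The nonlocal term is treated as a term of lower order in De Filippis--Mingione \cite{DM}, and our rescaling also appears in \cite{BD}. Deducing semicontinuity from a supremum estimate follows Kuusi \cite{Ku}. We have not found the proof of Lemma \ref{cross} or the derivation of \eqref{discrete} in the literature, although both are elementary and may have been noticed before.

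Section 2 fixes the setting and Section 3 contains the energy estimates. Local boundedness is proved in Section 4 and the Harnack inequalities in Section 5. Sections 6 and 7 deal with H\"older continuity and semicontinuity.

\section{Preliminaries}

Suprema and infima are essential ones, $a_\pm=\max\{\pm a,0\}$, $B_\rho=B_\rho(0)$ and $B_\rho^c=\R^n\setminus B_\rho$. The letter $c$ denotes positive constants that depend only on $n,p,s,\Lambda$ and on any further parameters indicated. We put
\[
\E(u,\phi)=\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\phi\,dx+\int_{\R^n}\int_{\R^n}J(u(x)-u(y))(\phi(x)-\phi(y))K(x,y)\,dx\,dy .
\]

\begin{Definition}
Let $u\in W^{1,p}_{\mathrm{loc}}(\Omega)$ be measurable on $\R^n$ with $\int_{\R^n}|u|^{p-1}(1+|y|)^{-n-ps}\,dy<\infty$. We call $u$ a weak subsolution of \eqref{eq} if $\E(u,\phi)\le0$ for all nonnegative $\phi\in W^{1,p}_0(\Omega')$ with $\Omega'\Subset\Omega$, extended by zero. We call $u$ a weak supersolution if $-u$ is a weak subsolution, and a weak solution if it is both. The tail of $u$ is
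\[
\Tail(u;x_0,r)=\bigg(r^p\int_{\R^n\setminus B_r(x_0)}\frac{|u(y)|^{p-1}}{|y-x_0|^{n+ps}}\,dy\bigg)^{\frac1{p-1}}.
\]
\end{Definition}

The integrals in $\E(u,\phi)$ converge absolutely, by the growth condition on $u$ and the local inclusion $W^{1,p}\subset W^{s,p}$. The definition covers the bounded functions of \cite{GK} and also the unbounded ones allowed in \cite[Remark 2.6]{GK}. Each of the three classes is preserved by adding constants.

Let $\kappa=n/(n-p)$ if $p<n$, and $\kappa=2$ if $p\ge n$. The Sobolev inequality \cite[Corollary 1.57]{MZ} gives
\begin{equation}\label{sobolev}
\|f\|_{L^{\kappa p}(B_3)}\le c(n,p)\|\nabla f\|_{L^p(B_3)},\qquad f\in W^{1,p}_0(B_3).
\end{equation}

\medskip
\noindent\textbf{Normalization.} Given a ball $B_r(x_0)$ with $r\le2$, let $h=r/2$. Replace $u$ by $u(x_0+hx)$, $K$ by $h^{n+p}K(x_0+hx,x_0+hy)$, and $\Omega$ by $(\Omega-x_0)/h$. Subsolutions and supersolutions are preserved, $B_r(x_0)$ becomes $B_2$, and \eqref{kernel} becomes
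\begin{equation}\label{kernel2}
\theta\Lambda^{-1}\le K(x,y)|x-y|^{n+ps}\le\theta\Lambda,\qquad\theta=h^{p-ps}\in(0,1].
\end{equation}
The quantity $\Tail(f;x_0,r/2)$ becomes
\[
T(f)=\bigg(\theta\int_{B_1^c}\frac{|f(y)|^{p-1}}{|y|^{n+ps}}\,dy\bigg)^{\frac1{p-1}}.
\]
All lemmas below refer to this normalized setting, and no constant depends on $\theta$. The theorems are stated in the original variables.

Our cutoff functions are powers of
\[
\psi_\rho(x)=(\rho-|x|)_+,\qquad1\le\rho\le3 .
\]
If $x\in B_\rho$ and $y\in B_\rho^c$, then $|x-y|\ge\psi_\rho(x)$. Since $s<1$, integration in polar coordinates gives
\begin{equation}\label{two}
\int_{B_\rho}|x-y|^pK(x,y)\,dy\le c,\qquad\psi_\rho(x)^p\int_{B_\rho^c}K(x,y)\,dy\le c\qquad(x\in B_\rho).
\end{equation}

In the next inequality the weight vanishes on $\partial B_3$, while the mean is unweighted and is taken over all of $B_3$.

\begin{Lemma}\label{poincare}
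If $f\in W^{1,1}(B_3)$ and $M=\fint_{B_3}f\,dx$, then
\[
\int_{B_1}|f-M|\,dy\le2^{n+1}\int_{B_3}\psi_3|\nabla f|\,dz .
\]
\end{Lemma}

\begin{proof}
By density we may take $f$ smooth. For $x\in B_3$ and $y\in B_1$, the point $z=(1-t)x+ty$ lies in $B_{3-2t}$, and $|f(x)-f(y)|\le4\int_0^1|\nabla f(z)|\,dt$. Average over $x$ and integrate over $y$. Change variables from $x$ to $z$ when $t\le\frac12$, and from $y$ to $z$ when $t>\frac12$. In both cases the Jacobian factor is at most $2^n$. Hence
\[
\int_{B_1}|f-M|\,dy\le2^{n+2}\int_0^1\int_{B_{3-2t}}|\nabla f|\,dz\,dt\le2^{n+1}\int_{B_3}(3-|z|)|\nabla f|\,dz.\qedhere
\]
\end{proof}

\section{Energy estimates}

We begin with a general test function $g(u)\psi^p$.

\begin{Lemma}\label{energy}
Let $1\le\rho\le3$, $B_\rho\Subset\Omega$, and $\psi=\psi_\rho$ or $\psi=\psi_\rho^{n+1}$. Let $I$ be a closed interval with $u\in I$ almost everywhere in $B_\rho$. Let $g:I\to\R$ be nondecreasing, Lipschitz and piecewise $C^1$, and let $G:I\to[0,\infty)$ be monotone with $|g|^p\le G\,(g')^{p-1}$ wherever $g'$ exists. If $u$ is a weak subsolution and $g\ge0$, or if $u$ is a weak supersolution and $g\le0$, then
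\begin{equation}\label{master}
\begin{split}
\frac12\int_{B_\rho}g'(u)|\nabla u|^p\psi^p\,dx
&+2\int_{B_\rho}g(u(x))\psi(x)^p\int_{B_\rho^c}J(u(x)-u(y))K(x,y)\,dy\,dx\\
&\le c\int_{B_\rho}G(u)\,dx .
\end{split}
\end{equation}
\end{Lemma}

\begin{proof}
In both cases $\phi=g(u)\psi^p\in W_0^{1,p}(B_\rho)$ satisfies $\E(u,\phi)\le0$. The assumption on $G$ and Young's inequality give
\begin{equation}\label{local}
\begin{split}
|\nabla u|^{p-2}\nabla u\cdot\nabla(g(u)\psi^p)
&\ge g'(u)|\nabla u|^p\psi^p-p\big(g'(u)|\nabla u|^p\psi^p\big)^{\frac{p-1}p}\big(G(u)|\nabla\psi|^p\big)^{\frac1p}\\
&\ge\tfrac12g'(u)|\nabla u|^p\psi^p-c(p)G(u)|\nabla\psi|^p .
\end{split}
\end{equation}
This computation is valid in every dimension. Fix $x,y\in B_\rho$ with $u(x)\ne u(y)$, and apply it on $[0,1]$ to the affine functions
\[
U(t)=(1-t)u(y)+tu(x),\qquad\Psi(t)=(1-t)\psi(y)+t\psi(x).
\]
It gives $J(U')(g(U)\Psi^p)'\ge-c(p)G(U)|\Psi'|^p$ for all but finitely many $t$. Here $U'$ and $\Psi'$ are constant and $G$ is monotone, so integration over $[0,1]$ yields
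\begin{equation}\label{discrete}
J(u(x)-u(y))(\phi(x)-\phi(y))\ge-c(p)\big(G(u(x))+G(u(y))\big)|\psi(x)-\psi(y)|^p .
\end{equation}
This is also true if $u(x)=u(y)$. Since $|\psi(x)-\psi(y)|\le c|x-y|$, it follows from \eqref{two} that $B_\rho\times B_\rho$ contributes at least $-c\int_{B_\rho}G(u)\,dx$ to the double integral in $\E(u,\phi)$. By symmetry, the rest of the double integral is the second term of \eqref{master}. The local part of $\E(u,\phi)$ is estimated by \eqref{local}.
\end{proof}

For supersolutions, the second term of \eqref{master} has a good part, which controls the tail of $u_+$.

\begin{Lemma}\label{super}
Let $u$ be a weak supersolution with $u\ge0$ in $B_4\subset\Omega$. Let $d>T(u_-)$ and $v=u+d$. If $-\infty<q\le q_0<p-1$ and $1\le\rho\le3$, then
\begin{equation}\label{supercacc}
\int_{B_\rho}v^{q-p}|\nabla v|^p\psi_\rho^p\,dx\le c(q_0)\int_{B_\rho}v^q\,dx .
\end{equation}
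Moreover,
\begin{equation}\label{tail}
T(u_+)^{p-1}\int_{B_1}v^{1-p}\psi_1^p\,dx\le c .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\gamma=p-1-q>0$. We apply Lemma \ref{energy} to $v$ with $\psi=\psi_\rho$, $I=[d,\infty)$, $g(t)=-t^{-\gamma}$ and $G(t)=\gamma^{1-p}t^q$. Let $x\in B_\rho$. Since $(a+b)^{p-1}\le2^{p-1}(a^{p-1}+b^{p-1})$ for $a,b\ge0$, and since $v_+\ge u_+$ and $v_-\le u_-$, we have
\begin{align*}
J(v(y)-v(x))&=(v(y)-v(x))_+^{p-1}-(v(x)-v(y))_+^{p-1}\\
&\ge2^{1-p}u_+(y)^{p-1}-2^p\big(v(x)^{p-1}+u_-(y)^{p-1}\big).
\end{align*}
The function $u_-$ vanishes in $B_4$, and $|x-y|\ge|y|/4$ for $y\in B_4^c$. Together with \eqref{two}, this gives
\[
\psi_\rho(x)^p\int_{B_\rho^c}\big(v(x)^{p-1}+u_-(y)^{p-1}\big)K(x,y)\,dy\le cv(x)^{p-1}+cT(u_-)^{p-1}\le cv(x)^{p-1}.
\]
Thus \eqref{master} implies
\begin{align*}
\gamma\int_{B_\rho}v^{q-p}|\nabla v|^p\psi_\rho^p\,dx
&+\int_{B_\rho}v(x)^{-\gamma}\psi_\rho(x)^p\int_{B_\rho^c}u_+(y)^{p-1}K(x,y)\,dy\,dx\\
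&\le c(1+\gamma^{1-p})\int_{B_\rho}v^q\,dx .
\end{align*}
As $\gamma\ge p-1-q_0$, the first term gives \eqref{supercacc}. For $q=0$ and $\rho=1$, the second term gives \eqref{tail}, by the lower bound in \eqref{kernel2} and $|x-y|\le2|y|$.
\end{proof}

\begin{Lemma}\label{sub}
Let $u$ be a weak subsolution and $B_2\subset\Omega$. Let $d>T(u_+)$ and $v=\max\{u,d\}$. If $q\ge q_0>p-1$ and $1\le\rho<2$, then
\[
\int_{B_\rho}v^{q-p}|\nabla v|^p\psi_\rho^{(n+1)p}\,dx\le c(q_0)\int_{B_\rho}v^q\,dx .
\]
\end{Lemma}

\begin{proof}
We may assume that the right-hand side is finite. Let $\gamma=q-p+1>0$ and $N\ge d^{\gamma-1}$. Define a Lipschitz function $g$ on $\R$ by $g(t)=0$ for $t\le d$ and $g'(t)=\gamma\min\{t^{\gamma-1},N\}$ for $t>d$. For $t>d$ we have
\[
g(t)\le t^\gamma\qquad\text{and}\qquad g(t)\le(1+\gamma^{-1})\,t\,g'(t).
\]
The second bound holds because $g'$ is nondecreasing if $\gamma\ge1$, while $g(t)=t^\gamma-d^\gamma$ if $\gamma<1$. Hence Lemma \ref{energy} applies with $G(t)=(1+\gamma^{-1})^{p-1}\max\{t,d\}^q$ and $\psi=\psi_\rho^{n+1}$.

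Let $x\in B_\rho$ and $y\in B_\rho^c$. Since $g(u(x))=0$ unless $u(x)>d>0$, we have
\[
g(u(x))J(u(x)-u(y))\ge-v(x)^\gamma u_+(y)^{p-1}.
\]
Also $|y|\le|x-y|+2\le4|x-y|/\psi_\rho(x)$ and $(n+1)p\ge n+ps$. Therefore
\[
\psi(x)^p\int_{B_\rho^c}u_+(y)^{p-1}K(x,y)\,dy\le cT(u_+)^{p-1}\le cv(x)^{p-1}.
\]
So the second term of \eqref{master} is at least $-c\int_{B_\rho}v^q\,dx$. Let $N\to\infty$ by monotone convergence, and use $\gamma\ge q_0-p+1$.
\end{proof}

\section{Local boundedness}

The following form of Moser's iteration is the only iteration needed for the Harnack inequalities. We write $\kappa^\infty=\infty$.

\begin{Lemma}\label{moser}
Let $1\le a<b\le3$, $q\ne0$ and $k\in\{1,2,\dots,\infty\}$. Let $v\in W^{1,p}(B_b)$ with $\inf_{B_b}v>0$. Assume that
\begin{equation}\label{hyp}
\int_{B_\rho}v^{\tau-p}|\nabla v|^p\psi_\rho^{(n+1)p}\,dx\le A\int_{B_\rho}v^\tau\,dx
\end{equation}
whenever $a\le\rho\le b$ and $\tau=\kappa^jq$ with an integer $0\le j<k$. Then
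\[
\|v^q\|_{L^{\kappa^k}(B_a)}\le c(A,q,a,b)\,\|v^q\|_{L^1(B_b)} .
\]
\end{Lemma}

\begin{proof}
Let $\rho_j=a+2^{-j}(b-a)$ and $\tau=\kappa^jq$ with $0\le j<k$. Apply \eqref{sobolev} to $\min\{v,N\}^{\tau/p}\psi_{\rho_j}^{n+1}$, use \eqref{hyp}, and let $N\to\infty$. Since $\psi_{\rho_j}\ge\rho_j-\rho_{j+1}$ in $B_{\rho_{j+1}}$, we get
\[
\|v^\tau\|_{L^\kappa(B_{\rho_{j+1}})}\le\frac{c\,(1+A|\tau|^p)}{(\rho_j-\rho_{j+1})^{(n+1)p}}\|v^\tau\|_{L^1(B_{\rho_j})}\le C^{j+1}\|v^\tau\|_{L^1(B_{\rho_j})},
\]
where $C\ge1$ depends only on $n,p,A,q,a,b$. Equivalently,
\[
\|v^q\|_{L^{\kappa^{j+1}}(B_{\rho_{j+1}})}\le C^{(j+1)\kappa^{-j}}\|v^q\|_{L^{\kappa^j}(B_{\rho_j})}.
\]
Iterate this inequality and note that $\sum_j(j+1)\kappa^{-j}<\infty$.
\end{proof}

\begin{Theorem}[Local boundedness]\label{bdd}
Let $u$ be a weak subsolution of \eqref{eq}, and let $B_r(x_0)\subset\Omega$ with $0<r\le2$. For every $q>p-1$,
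\begin{equation}\label{sup}
\sup_{B_{r/2}(x_0)}u\le c(q)\,\Tail(u_+;x_0,\tfrac r2)+c(q)\bigg(\fint_{B_r(x_0)}u_+^q\,dx\bigg)^{\frac1q}.
\end{equation}
For every $\delta\in(0,1]$,
\begin{equation}\label{supdelta}
\sup_{B_{r/2}(x_0)}u\le\delta\,\Tail(u_+;x_0,\tfrac r2)+c\,\delta^{-\frac{(p-1)\kappa}{p(\kappa-1)}}\bigg(\fint_{B_r(x_0)}u_+^p\,dx\bigg)^{\frac1p}.
\end{equation}
\end{Theorem}

\begin{proof}
Normalize, and let $d$ and $v$ be as in Lemma \ref{sub}. Then Lemma \ref{moser}, with $a=1$, $b=\frac32$ and $k=\infty$, gives
\[
\sup_{B_1}v^q\le c(q)\int_{B_{3/2}}v^q\,dx\le c(q)\Big(d^q+\int_{B_2}u_+^q\,dx\Big).
\]
Letting $d\downarrow T(u_+)$ proves \eqref{sup}.

Estimate \eqref{supdelta}, which is not used later, is \eqref{sup} on smaller balls. In the original variables, let $z\in B_{r/2}(x_0)$ and $\rho=tr$ with $0<t\le\frac14$. Outside $B_r(x_0)$ we have $|y-z|\ge|y-x_0|/2$, and inside $B_r(x_0)$ we use H\"older's inequality. This gives
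\[
\Tail(u_+;z,\rho)^{p-1}\le c\,t^p\,\Tail(u_+;x_0,\tfrac r2)^{p-1}+c\,\rho^{p-ps}\big(\rho^{-n/p}\|u_+\|_{L^p(B_r(x_0))}\big)^{p-1}.
\]
Since $\rho\le1$, estimate \eqref{sup} in $B_{2\rho}(z)$ with $q=p$ yields
\[
\sup_{B_\rho(z)}u\le c_1t^{\frac p{p-1}}\Tail(u_+;x_0,\tfrac r2)+c\,t^{-\frac np}\bigg(\fint_{B_r(x_0)}u_+^p\,dx\bigg)^{\frac1p}
\]
with a constant $c_1\ge1$. Choose $t=\frac14(\delta/c_1)^{(p-1)/p}$ and observe that $n/p\le\kappa/(\kappa-1)$.
\end{proof}

\section{Harnack inequalities}

We come to the main step. It relies on the fact that \eqref{supercacc} has the same ball on both sides and a constant that stays bounded as $q\to0$.

\begin{Lemma}\label{cross}
There is $\varepsilon_0=\varepsilon_0(n,p,s,\Lambda)>0$ such that the function $v$ of Lemma \ref{super} satisfies
\[
\fint_{B_3}v^\varepsilon\,dx\;\fint_{B_3}v^{-\varepsilon}\,dx\le4\qquad\text{for }0<\varepsilon\le\varepsilon_0 .
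\]
\end{Lemma}

\begin{proof}
Let $q_0=\min\{1,\frac{p-1}2\}$, $0<|q|\le q_0$ and $M_q=\fint_{B_3}v^q\,dx$. As $v\ge d$ in $B_3$, we have $v^q\in W^{1,p}(B_3)$. By H\"older's inequality and \eqref{supercacc},
\[
\int_{B_3}\psi_3|\nabla v^q|\,dx\le|q|\bigg(\int_{B_3}v^q\,dx\bigg)^{\frac{p-1}p}\bigg(\int_{B_3}v^{q-p}|\nabla v|^p\psi_3^p\,dx\bigg)^{\frac1p}\le c|q|M_q .
\]
Apply Lemma \ref{poincare} to $v^q$ with $q=\varepsilon$ and with $q=-\varepsilon$. This gives $c_0=c_0(n,p,s,\Lambda)$ such that
\[
\fint_{B_1}\bigg(\Big|\frac{v^\varepsilon}{M_\varepsilon}-1\Big|+\Big|\frac{v^{-\varepsilon}}{M_{-\varepsilon}}-1\Big|\bigg)dy\le c_0\varepsilon .
\]
If $\varepsilon\le\varepsilon_0=\min\{q_0,\frac1{2c_0}\}$, the integrand is at most $\frac12$ at some point $y$. At that point
\[
1=v(y)^\varepsilon v(y)^{-\varepsilon}\ge\tfrac14M_\varepsilon M_{-\varepsilon}.\qedhere
\]
\end{proof}

\begin{Theorem}[Weak Harnack inequality]\label{weak}
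Let $u$ be a weak supersolution of \eqref{eq} with $u\ge0$ in $B_R(x_0)\subset\Omega$. If $0<r\le\min\{1,R/2\}$ and $0<l<\kappa(p-1)$, then
\[
\bigg(\fint_{B_r(x_0)}u^l\,dx\bigg)^{\frac1l}+\Tail(u_+;x_0,\tfrac r2)\le c\inf_{B_r(x_0)}u+c\Big(\frac rR\Big)^{\frac p{p-1}}\Tail(u_-;x_0,R),
\]
where $c=c(n,p,s,\Lambda,l)$. In particular, the same bound holds with the average taken over $B_{r/2}(x_0)$.
\end{Theorem}

\begin{proof}
Since $u_-$ vanishes in $B_R(x_0)$, we have
\begin{equation}\label{tailscale}
\Tail(u_-;x_0,\tfrac r2)=\Big(\frac r{2R}\Big)^{\frac p{p-1}}\Tail(u_-;x_0,R).
\end{equation}
After normalization $u\ge0$ in $B_4\subset\Omega$, and \eqref{tailscale} is $T(u_-)$. Let $d>T(u_-)$ and $v=u+d$. Let $k\ge1$ be the least integer with $\varepsilon=\kappa^{-k}l\le\varepsilon_0$.

Because $\psi_\rho\le3$, estimate \eqref{supercacc} implies \eqref{hyp} for all $\tau\le l/\kappa<p-1$, with $A=c(l)$. We use Lemma \ref{moser} with $a=2$ and $b=3$ twice: with $q=\varepsilon$ and $k$ steps, and with $q=-\varepsilon$ and infinitely many steps. The results are
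\[
\bigg(\int_{B_2}v^l\,dx\bigg)^{\frac\varepsilon l}\le c(l)\int_{B_3}v^\varepsilon\,dx,\qquad
\Big(\inf_{B_2}v\Big)^{-\varepsilon}\le c(l)\int_{B_3}v^{-\varepsilon}\,dx .
\]
Multiplying them and using Lemma \ref{cross}, we obtain
\[
\bigg(\fint_{B_2}v^l\,dx\bigg)^{\frac1l}\le c(l)\inf_{B_2}v .
\]
Next, $\psi_1\ge\frac12$ in $B_{1/2}$, so \eqref{tail} and Jensen's inequality give
\[
T(u_+)\le c\bigg(\fint_{B_{1/2}}v^{1-p}\,dx\bigg)^{-\frac1{p-1}}\le c\bigg(\fint_{B_{1/2}}v^l\,dx\bigg)^{\frac1l}\le c(l)\inf_{B_2}v .
\]
Add the last two estimates and let $d\downarrow T(u_-)$.
\end{proof}

\begin{Theorem}[Harnack inequality]\label{harnack}
Let $u$ be a weak solution of \eqref{eq} with $u\ge0$ in $B_R(x_0)\subset\Omega$. If $0<r\le\min\{1,R/2\}$, then
\[
\sup_{B_{r/2}(x_0)}u\le c\inf_{B_r(x_0)}u+c\Big(\frac rR\Big)^{\frac p{p-1}}\Tail(u_-;x_0,R),
\]
where $c=c(n,p,s,\Lambda)$.
\end{Theorem}

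\begin{proof}
Take $q=l=\frac12(1+\kappa)(p-1)$, so that $p-1<q=l<\kappa(p-1)$. Theorem \ref{weak} then bounds the right-hand side of \eqref{sup}.
\end{proof}

\begin{Remark}\label{sharp}
By H\"older's inequality, the constant in Theorem \ref{weak} can be chosen uniformly for $0<l\le l_0<\kappa(p-1)$. If $p\ge n$, it can be chosen independent of $l$, because \eqref{sobolev}, and hence the proof, also holds with $\kappa=3$.

In general the dependence on $l$ is necessary, and it is recorded in \cite{Ga}. Let $p=2<n$ and $K(x,y)=|x-y|^{-n-2s}$. The functions $u_j=\min\{|x|^{2-n},j\}$ are bounded, Lipschitz and superharmonic in $\R^n$. The mean value inequality gives $\int_{|x-y|>\eta}(u_j(x)-u_j(y))K(x,y)\,dy\ge0$ for every $\eta>0$, so they are weak supersolutions of \eqref{eq}. They are positive and $\inf_{B_1}u_j=1$, but $\int_{B_{1/2}}u_j^l\,dx$ is unbounded as $j\to\infty$ and $l\uparrow n/(n-2)$.
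\end{Remark}

\section{Oscillation estimates}

The tail of a locally bounded function decays like a power of the radius. For this reason H\"older continuity follows from Theorem \ref{weak} just as for a local equation with a right-hand side.

\begin{Theorem}[H\"older continuity]\label{holder}
Every weak solution $u$ of \eqref{eq} has a locally H\"older continuous representative in $\Omega$. There are $\alpha\in(0,1)$ and $c$, depending only on $n,p,s,\Lambda$, such that
\[
\osc_{B_\rho(x_0)}u\le c\Big(\frac\rho r\Big)^\alpha\bigg(\Tail(u;x_0,r)+\bigg(\fint_{B_{2r}(x_0)}|u|^p\,dx\bigg)^{\frac1p}\bigg)
\]
whenever $B_{2r}(x_0)\subset\Omega$ and $0<\rho\le r\le1$.
\end{Theorem}

\begin{proof}
Denote the sum in the large parentheses by $H$, which we may assume finite. Let $\omega(\rho)=\osc_{B_\rho(x_0)}u$ and $\beta=(p-ps)/(p-1)$. By \eqref{sup} for $u$ and $-u$, we have $|u|\le cH$ in $B_r(x_0)$.

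The solutions $u-\inf_{B_\rho(x_0)}u$ and $\sup_{B_\rho(x_0)}u-u$ are nonnegative in $B_\rho(x_0)$, and their sum is $\omega(\rho)$. One of them, say $w$, is therefore at least $\omega(\rho)/2$ on at least half of $B_{\rho/2}(x_0)$. It satisfies $\inf_{B_{\rho/2}(x_0)}w\le\omega(\rho)-\omega(\rho/2)$ and $|w|\le|u|+cH$. Splitting the tail at radius $r$ and using $\rho\le\rho/r\le1$, we find
\[
\Tail(w;x_0,\rho)^{p-1}\le c\big(\rho^{p-ps}+(\rho/r)^p\big)H^{p-1}\le c\big((\rho/r)^\beta H\big)^{p-1}.
\]
Theorem \ref{weak}, with $l=p-1$ and the radii $\rho/2$ and $\rho$, now gives a constant $c_2>1$ such that
\[
\omega(\rho)\le c_2\big(\omega(\rho)-\omega(\rho/2)+(\rho/r)^\beta H\big).
\]
In other words, $\omega(\rho/2)\le\lambda\omega(\rho)+(\rho/r)^\beta H$ with $\lambda=1-1/c_2$. Choose $0<\alpha<\min\{1,\beta\}$ with $2^{-\alpha}>\lambda$. Then choose $C=C(n,p,s,\Lambda)$ so large that $\omega(r)\le CH$ and $\lambda C+1\le2^{-\alpha}C$. By induction, $\omega(2^{-j}r)\le C2^{-j\alpha}H$ for all $j\ge0$, and the estimate follows because $\omega$ is nondecreasing. For fixed small $r$, the quantity $H$ is locally bounded in $x_0$, which gives the H\"older continuous representative.
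\end{proof}

\section{Semicontinuity}

\begin{Theorem}[Semicontinuity]\label{semi}
Let $x_0\in\Omega$ be a Lebesgue point of $u$, that is, $u(x_0)\in\R$ and $\fint_{B_r(x_0)}|u-u(x_0)|\,dx\to0$ as $r\to0$. If $u$ is a weak subsolution of \eqref{eq}, then
\[
u(x_0)=u^*(x_0):=\lim_{r\to0}\sup_{B_r(x_0)}u .
\]
If $u$ is a weak supersolution, then $u(x_0)=u_*(x_0):=\lim_{r\to0}\inf_{B_r(x_0)}u$. Thus $u^*$ is an upper semicontinuous representative in the first case, and $u_*$ is a lower semicontinuous representative in the second.
\end{Theorem}

\begin{proof}
It suffices to treat subsolutions. Subtracting a constant, we may assume $u(x_0)=0$. The Lebesgue point property gives $u^*(x_0)\ge0$. By \eqref{sup}, $u_+\le M<\infty$ in some ball $B_{r_0}(x_0)$. Hence, as $r\to0$,
\begin{gather*}
\fint_{B_r(x_0)}u_+^p\,dx\le M^{p-1}\fint_{B_r(x_0)}|u|\,dx\to0,\\
\Tail(u_+;x_0,\tfrac r2)^{p-1}\le cM^{p-1}r^{p-ps}+(r/r_0)^p\,\Tail(u_+;x_0,r_0)^{p-1}\to0 .
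\end{gather*}
Using \eqref{sup} once more, with $q=p$, we get $u^*(x_0)\le0$. Finally, $u^*$ is upper semicontinuous by its definition, and almost every point is a Lebesgue point.
\end{proof}

\end{document}
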